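\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\title[Perfect powers with many terms omitted]{Perfect powers from products in progression with a positive proportion of the terms omitted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be large, let $\ell\geq 2$ be arbitrary, and let $\gcd(n,d)=1$. Suppose that a product of at least $(1-c)k$ of the terms $n,n+d,\ldots,n+(k-1)d$ equals $by^\ell\neq 0$, where $c>0$ is a small absolute constant and $b$ has no prime factor exceeding $k$. We prove that the product itself has no prime factor exceeding $k$. This was known when $O(k/\log k)$ terms are omitted. For one range of exponents we use the recent zero-free half-plane for Dirichlet $L$-functions. Without that input we can still omit $k/(\log k)^\gamma$ terms, for any fixed $\gamma>0$ and all $\ell$.
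\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and main results}

By a theorem of Erd\H{o}s and Selfridge \cite{ES}, no perfect power is a product of $k\geq2$ consecutive positive integers. Erd\H{o}s conjectured the same for $k$ consecutive terms of a primitive progression of positive integers, once $k$ is large. Bennett and Siksek \cite{BS} proved this for prime exponents $\ell>\exp(10^k)$, Pratt \cite{Pratt} for $\ell\leq(\log\log k)^{1/5}$, and Xu \cite{Xu} has now proved it for all $\ell$.

Both Pratt and Xu deduce their results from a theorem on the more general equation
\begin{align}\label{eq:main}
\prod_{i\in S}(n+id)=by^\ell\neq 0,\qquad d\geq1,\quad \gcd(n,d)=1,\quad P^+(b)\leq k,
\end{align}
in integers $n,d,b,y$. Here $S\subseteq\{0,1,\ldots,k-1\}$, and $P^+$ denotes the largest prime factor. Call a solution \emph{trivial} if no prime $>k$ divides the product. Pratt \cite[Theorem 1.5]{Pratt} showed that all solutions are trivial when $k$ is large, $\ell\leq(\log\log k)^{1/5}$, and at most $0.2k/\log k$ terms are omitted. Xu \cite[Theorem 1.2]{Xu} allows every $\ell$ and $Ak/\log k$ omitted terms, for any fixed $A$. For $d=1$ and $\ell\geq 3$, it has long been known that a positive proportion of the terms may be omitted (see Shorey \cite{Shorey} and Nesterenko--Shorey \cite{NS}).

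We obtain a positive proportion for every $d$ and every $\ell$.

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $k_0$ such that the following holds. Let $k\geq k_0$, $\ell\geq2$, and $|S|\geq(1-c)k$. Then every solution of \eqref{eq:main} satisfies
\begin{align}\label{eq:conclusion}
P^+\Big(\prod_{i\in S}(n+id)\Big)\leq k\qquad\text{and}\qquad |n|+kd\ll k^{k/|S|}.
\end{align}
\end{theorem}

Besides published results, the proof uses two theorems from 2026 preprints. The first is the quantitative form of Faltings' theorem due to Yu, Yuan, and Zhou \cite[Theorem 1.3]{YYZ}.

\begin{cited}\label{thm:YYZ}
A smooth projective curve of genus $g\geq2$ over $\Q$, whose Jacobian has Mordell--Weil rank $r$, has at most $10^{13}g^{8+3r/g}$ rational points.
\end{cited}

The second is the quasi-Riemann hypothesis \cite[Theorem 1.1]{QRH}, which was released with a Lean formalization. Any constant less than one could replace $7/8$ in our argument.

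\begin{cited}\label{thm:QRH}
No Dirichlet $L$-function has a zero with real part exceeding $7/8$.
\end{cited}

Theorem \ref{thm:QRH} enters at a single step, so we record what we prove without it. Part (i) already goes beyond \cite{Xu} for every exponent, and part (iii) gives an explicit proportion in a range of $\ell$ containing Pratt's.

\begin{theorem}\label{thm:second}
Let $c>0$ be a sufficiently small absolute constant, fix $\gamma>0$, and let $k$ be sufficiently large and $\ell\geq2$. Independently of Theorem \ref{thm:QRH}, every solution of \eqref{eq:main} satisfies \eqref{eq:conclusion} in each of the following cases:
\begin{itemize}
\item[(i)] $|S|\geq k-k/(\log k)^\gamma$;
\item[(ii)] $|S|\geq(1-c)k$, and $\ell$ has a prime factor outside $[k^c,\exp((\log k)^2)]$;
\item[(iii)] $|S|\geq0.94k$ and $\ell\leq(\log k)^c$.
\end{itemize}
\end{theorem}

\subsection{The size of the constant}

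The number of omitted terms in Theorem \ref{thm:main} has the largest possible order of magnitude, but we do not determine the best constant. Our $c$ is small, and we have not computed it. Pratt's heuristic \cite[Section 1.2]{Pratt} predicts nontrivial solutions with $|S|\approx\rho(\ell)k$, where $\rho$ is Dickman's function. Taking $\ell=2$, one therefore expects Theorem \ref{thm:main} to fail for $c>\log2$.

\subsection{Notation and conventions}

The letters $p,q$ denote primes, except that $p$ may also be $\infty$ when it indexes places of $\Q$. We set $P^+(\pm1)=1$, and call $a$ \emph{$Z$-smooth} if $P^+(a)\leq Z$. We always take $k$ sufficiently large in terms of all fixed parameters, and $o(\cdot)$ refers to $k\to\infty$. For prime $\ell$ we put $F=\Q(\zeta)$, with $\zeta$ a primitive $\ell$-th root of unity. The Frattini subgroup of a pro-$\ell$ group $G$ is $\Phi(G)$.

\subsection{Outline of the paper}

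Section \ref{sec:outline} describes the method and its sources. In Section \ref{sec:prelim} we deduce the theorems from three propositions, one for each range of $\ell$. Section \ref{sec:small} treats small exponents. Sections \ref{sec:config} and \ref{sec:lemmas} prepare the other two ranges, which are settled in Section \ref{sec:large}. These rely on Proposition \ref{prop:tower}, proved in Section \ref{sec:tower}.

\section{Outline of the arguments}\label{sec:outline}

Take $\ell$ prime, write $n+id=a_ix_i^\ell$ with $a_i$ being $k$-smooth, and put $h=\log\max|n+id|$. If $\eps k$ terms are omitted, a typical $|a_i|$ may be as large as about $k^{1+\eps}$. The equations relating several terms then have coefficients of size $k^{O(\eps)}$, whereas the modular argument of \cite{Xu} uses bounded coefficients.

When $\ell$ is at most a small power of $k$, we follow Pratt and Xu in producing too many rational points on one curve. The use of Theorem \ref{thm:YYZ} together with a descent was suggested in \cite[Remark 4.3]{Pratt}.

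For larger $\ell$ we work with a single point. After rescaling, a subprogression through the index $\nu$ becomes a set of numbers $t+u$, with $u\in\cU\cup\{0\}$. The number $t$ is $p$-adically very close to $0$ for every $p\mid x_\nu$. Consider a cover of $\mathbb P^1$, branched over $-\cU$, in which $t$ lifts to an $F$-point and $0$ splits completely. Each place above such a $p$ selects the point over $0$ nearest to the lift of $t$. Positivity of the N\'eron--Tate height forces these selections to be evenly distributed (Lemma \ref{lem:energy}). This is a uniform, mean-square relative of Mumford's inequality \cite{Mumford} and of Bombieri's form of Weil's decomposition theorem \cite{Bombieri}. The potential theory in its proof is in the spirit of Bost \cite{Bost}.

We first apply this to covers of very large degree, obtained by the method of Golod and Shafarevich \cite{GS}. Towers of curves with a completely split point were constructed by Frey, Kani, and V\"olklein \cite{FKV}, and with the Golod--Shafarevich method by Keller and Pagano \cite{KP}. We need a second point to lift, and we need uniformity in $\ell$. The outcome is an upper bound for $h$ and for many of the prime factors of $x_\nu$.

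We then apply Lemma \ref{lem:energy} to cyclic covers. Given the bound for $h$, a high moment shows that one of them is unevenly distributed if $\ell$ is large. Such moment arguments are familiar from lower bounds for correlations of sequences \cite{Sid}. For the remaining $\ell$, the prime factors of $x_\nu$ give a Dirichlet character that is trivial on too many integers, contrary to Theorem \ref{thm:QRH}.

\section{Preliminaries, and proofs of the main theorems}\label{sec:prelim}

The first lemma is standard. The deletion argument goes back to Erd\H{o}s.

\begin{lemma}\label{lem:factor}
Given a solution of \eqref{eq:main}, we may write $n+id=a_ix_i^\ell$ for $i\in S$, where $P^+(a_i)\leq k$ and the $x_i$ are pairwise coprime positive integers with no prime factor $\leq k$. For $f\geq1$, the indices with $f\mid n+id$ lie in one class modulo $f$. There is $I\subseteq S$ with $|I|\geq|S|-\pi(k)$ such that each prime power $q^j$ divides $a_i$ for at most $k/q^j$ indices $i\in I$. In particular, $\prod_{i\in I}|a_i|\leq k!$.
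\end{lemma}
\begin{proof}
The terms are coprime to $d$, so a common divisor of $n+id$ and $n+jd$ divides $i-j$. This gives the first two assertions. To obtain $I$, delete for each $q\leq k$ one index at which $v_q(a_i)$ is largest.
\end{proof}

By an \emph{$\eps$-counterexample} we mean a nontrivial solution of \eqref{eq:main} with $\ell$ prime and $|S|\geq(1-\eps)k$. We put
\begin{align*}
H=\max_{0\leq i<k}|n+id|,\qquad h=\log H.
\end{align*}
Then $(k-1)d\leq2H$, and a counterexample has $H>k^\ell$.

\begin{proposition}\label{prop:small}
There is an absolute $c_1>0$ such that there is no $(c_1/3)$-counterexample with $\ell\leq k^{c_1}$, and no $0.06$-counterexample with $\ell\leq(\log k)^{c_1/20}$.
\end{proposition}

\begin{proposition}\label{prop:large}
For each $\gamma\in(0,1]$ there is $\eps_0>0$ such that, if $(\log k)^{-1/4}\leq\eps\leq\eps_0$, then every $\eps$-counterexample with $\ell>k^{c_1}$ satisfies $\log\ell\ll_\gamma(\eps\log k)^{1+\gamma}$.
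\end{proposition}

\begin{proposition}\label{prop:middle}
There is an absolute $c_2>0$ such that there is no $c_2$-counterexample with $k^{c_1}<\ell\leq\exp((\log k)^2)$.
\end{proposition}

Only Proposition \ref{prop:middle} uses Theorem \ref{thm:QRH}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:second} assuming the propositions]
Suppose there is a nontrivial solution. We may replace $\ell$ by any of its prime factors. Proposition \ref{prop:small} then excludes case (iii), and gives $\ell>k^{c_1}$ in the other cases. In case (i) we may assume $\gamma\leq1/4$. Proposition \ref{prop:large} with $\eps=(\log k)^{-\gamma}$ gives $\log\ell\ll_\gamma(\log k)^{1-\gamma^2}$, a contradiction. If $|S|\geq(1-c)k$ with $c$ small, then Proposition \ref{prop:large} with $\gamma=1$ and $\eps=c$ gives $\log\ell\leq(\log k)^2$. This excludes case (ii). For $c\leq c_2$, Proposition \ref{prop:middle} excludes the remaining exponents in Theorem \ref{thm:main}.

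All solutions are therefore trivial, and $\prod_{i\in I}|n+id|\leq k!$. If $H\geq2kd$, every term has absolute value at least $H/2$. Otherwise the $j$-th smallest absolute value is at least $(j-1)d/2\geq(j-1)H/(4k)$. In both cases the product is at least $(c'H)^{|I|-1}$ for an absolute $c'>0$. Hence $H\ll k^{k/(|I|-1)}\ll k^{k/|S|}$, which completes the proof of \eqref{eq:conclusion}.
\end{proof}

\section{Proof of Proposition \ref{prop:small}}\label{sec:small}

\begin{lemma}\label{lem:count}
Let $\ell$ be prime, let $u_0,\ldots,u_5$ be distinct integers, and let $\beta\in\Q^\times$. Let $\mathcal B$ consist of the primes $q\neq\ell$ that divide some $u_i-u_j$ with $i\ne j$ or have $v_q(\beta)\neq0$. Then the curve
\begin{align}\label{eq:curve}
\beta Y^\ell=\prod_{j=0}^5(z+u_j)^{(-1)^j}
\end{align}
has at most $\big(\ell\prod_{q\in\mathcal B}\min(\ell,q)\big)^{C}$ rational points, where $C\geq1$ is absolute.
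\end{lemma}
\begin{proof}
The smooth model has genus $g=2\ell-2$. Its Jacobian $J$ has good reduction outside the set $T$ of primes of $F$ above $\mathcal B\cup\{\ell\}$. The group $J[1-\zeta]\cong(\Z/\ell\Z)^4$ is generated by differences of the six ramification points, which are rational (see \cite{PS}). Descent by $1-\zeta$ and Kummer theory give
\begin{align*}
\dim_{\F_\ell}J(F)/(1-\zeta)J(F)\leq4\big(|T|+\ell+\dim_{\F_\ell}\mathrm{Cl}(F)[\ell]\big)\ll|T|+\ell,
\end{align*}
since $|\mathrm{Cl}(F)|\leq\ell^{O(\ell)}$ by Minkowski's bound. The group $\mathrm{Gal}(F/\Q)$ acts semilinearly on the $F$-vector space $J(F)\otimes\Q$. So the rank of $J(\Q)$ equals the dimension of this space, and is $\ll|T|+\ell$.

If $q\neq\ell$ has residue degree $f$ in $F$, then $q^f>\ell$. The number of primes above $q$ is thus at most $\ell\log(\min(\ell,q))/\log\ell$. Now apply Theorem \ref{thm:YYZ}.
\end{proof}

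\begin{proof}[Proof of Proposition \ref{prop:small}]
Fix $\lambda\in(0,1/6)$ and $\eps<\lambda/e$, and consider an $\eps$-counterexample. Let $\mathcal P$ be the set of primes in $(k^{\lambda/e},k^\lambda]$. For $i\in I$, let $g_i$ be the largest prime of $\mathcal P$ dividing $a_i$, or $1$ if there is none, and put $f_i=|a_i|/g_i$. Then
\begin{align*}
\log f_i\leq\sum_{\substack{q^j\mid a_i\\ q^j\notin\mathcal P}}\log q+\sum_{\substack{q,q'\in\mathcal P,\ q<q'\\ qq'\mid a_i}}\log q .
\end{align*}
We sum over $I$, using Lemma \ref{lem:factor} and Mertens' estimates. Since $\int_{1/e}^1\log(1/u)\,du=1-2/e$, we get
\begin{align*}
\frac1{k\log k}\sum_{i\in I}\log f_i\leq1-\lambda\Big(1-\frac1e\Big)+\lambda\Big(1-\frac2e\Big)+o(1)=1-\frac\lambda e+o(1).
\end{align*}
As $|I|\geq(1-\eps-o(1))k$, there is a fixed $\eta>0$ such that $f_i\leq k^{1-\eta}$ for at least $\eta k$ indices. If one of these has $x_i=1$, then $|n+id|\leq k^{7/6}$, and $H>k^2$ forces $d\geq k/2$. So only $O(k^{1/6})$ of them have $x_i=1$, and we discard those.

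We now group the indices in sixes, as in \cite[Section 2]{Xu}. Put $M=\lceil(\log k)^2\rceil$. The indices with $f_i=f$ lie in one class modulo $f$, which we cut into blocks of $M$ consecutive members. The total number of blocks, over all $f\leq k^{1-\eta}$, is $o(k)$. Hence there are $\gg k$ disjoint sextuples $i_j=i_0+fu_j$ with $0=u_0<\cdots<u_5<M$ and $f_{i_j}=f$.

For such a sextuple put $z=(n+i_0d)/(fd)$, so that $z+u_j=\pm g_{i_j}x_{i_j}^\ell/d$. This gives a rational point on \eqref{eq:curve} with $\beta=\pm\prod_jg_{i_j}^{(-1)^j}$. Different sextuples give different $z$, because the $x_{i_0}$ exceed one and are pairwise coprime. There are at most $2k^{6\lambda}M^5$ curves, so one of them has at least $k^{1-6\lambda-o(1)}$ rational points. For this curve $\prod_{q\in\mathcal B}q\leq k^{6\lambda+o(1)}$.

Put $c_1=1/(20C)$. If $\ell\leq k^{c_1}$, take $\lambda=c_1$ and $\eps=c_1/3$. Lemma \ref{lem:count} allows at most $k^{7/20+o(1)}$ points, a contradiction. If $\ell\leq(\log k)^{c_1/20}$, take $\lambda=0.165$ and $\eps=0.06$. Then $|\mathcal B|\leq(1+o(1))\log k/\log\log k$, and the lemma allows at most $k^{1/400+o(1)}$ points, while we have $k^{1/100-o(1)}$.
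\end{proof}

\section{Subprogressions with smooth coefficients}\label{sec:config}

In Sections \ref{sec:config}--\ref{sec:large} we fix $\gamma\in(0,1]$ and an $\eps$-counterexample with $\ell>k^{c_1}$ and $(\log k)^{-1/4}\leq\eps\leq\eps_0$. We put
\begin{align*}
R=\lceil8/\gamma\rceil+1,\qquad\kappa=C_1\eps,\qquad Z=k^\kappa.
\end{align*}
Here $C_1\geq1$ is large in terms of $R$, and $\eps_0$ is then small in terms of $R$ and $C_1$. In particular,
\begin{align}\label{eq:Z}
Z^{4R+4}\leq k,\qquad Z^{10}\leq\ell<h.
\end{align}
From now on $f_i$ is the largest positive divisor of $a_i$ with no prime factor $\leq Z$.

\begin{lemma}\label{lem:G}
There are $\theta>0$, depending only on $R$, and $\cG\subseteq I$ with $|\cG|\gg_Rk$, such that every $i\in\cG$ satisfies
\begin{align*}
\frac kZ\leq|a_i|\leq kZ,\quad f_i\leq\frac k{Z^R},\quad P^+(a_i)>k^\theta,\quad\ell\nmid x_i,\quad\ell\log x_i\geq\frac h2 .
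\end{align*}
\end{lemma}
\begin{proof}
We begin with the argument of \cite[Lemma 2.1]{Xu}. By Darmon and Merel \cite{DM}, three distinct nonzero coprime $\ell$-th powers are never in arithmetic progression. So for $a\leq k$, the indices with $|a_i|=a$ contain no three-term progression. They also lie in one class modulo $a$. A subset of $\{1,\ldots,L\}$ without such progressions has size $\ll L/(\log2L)^3$, by Kelley and Meka \cite{KM}. Therefore
\begin{align*}
\sum_{i\in I,\ |a_i|\leq k}\log\frac k{|a_i|}\ll\sum_{a\leq k}\frac{k}{a(\log(2k/a))^2}\ll k.
\end{align*}
Let $\Omega=\sum_{q\leq k,\,q\mid d}(\log q)/q$. Lemma \ref{lem:factor} gives $\sum_{i\in I}\log|a_i|\leq k\log k-k\Omega+O(k)$. Together these yield
\begin{align}\label{eq:concentration}
\sum_{i\in I}\Big|\log\frac{|a_i|}k\Big|+k\Omega\ll\eps k\log k=\frac{k\log Z}{C_1}.
\end{align}

Let $\mathcal P$ be the set of primes in $(Z^{1/2},Z]$ not dividing $d$. By \eqref{eq:concentration}, the sum of their reciprocals lies in $[1/2,1]$. Let $\xi(i)$ count the divisors of $n+id$ that are products of $2R+2$ distinct primes of $\mathcal P$. By \eqref{eq:Z} we have $\sum_{i<k}\xi(i)\gg_Rk$ and $\sum_{i<k}\xi(i)^2\ll_Rk$. Cauchy's inequality gives $\xi(i)>0$ for at least $\delta k$ indices, where $\delta=\delta(R)>0$. Each of these terms has a $Z$-smooth divisor exceeding $Z^{R+1}$.

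Put $\theta=\delta/12$. We remove the at most $(\eps+o(1))k$ indices outside $I$, and then the $O(k/C_1)$ indices with $|a_i|\notin[k/Z,kZ]$. By Lemma \ref{lem:factor}, at most $3\theta k$ of the rest have $P^+(a_i)\leq k^\theta$, and we remove these too. At most one index has $\ell\mid x_i$. At most one has $|n+id|<H/(4k)$, since this inequality forces $d\geq H/(2k)$. After removing these, at least $\delta k/2$ indices remain. They satisfy $f_i\leq k/Z^R$ and $x_i^\ell\geq H/(4k^2Z)\geq H^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:differences}
Let $\mathcal A$ be a set of at least $\alpha L$ out of $L$ consecutive integers, and put $M=\lceil4/\alpha\rceil$. Let $\mathcal W$ be a set of positive integers $\leq L/M$. Then there are $\nu\in\mathcal A$ and $1\leq j<M$ such that $\nu+jw\in\mathcal A$ for at least $|\mathcal W|/(2M)$ elements $w\in\mathcal W$.
\end{lemma}
\begin{proof}
For each $w$, cover the interval by at most $2L/M\leq|\mathcal A|/2$ disjoint progressions of difference $w$ and length $M$. Unless $\nu$ is the last element of $\mathcal A$ in its progression, we have $\nu+jw\in\mathcal A$ for some $1\leq j<M$. Now average over $\nu$ and $j$.
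\end{proof}

A \emph{configuration at $\nu\in\cG$} consists of an integer $D\geq1$ and a nonempty set $\cU$ of nonzero $Z$-smooth integers, such that $\nu+Du\in\cG$ and $f_{\nu+Du}=f_\nu$ for all $u\in\cU$. We always write
\begin{align*}
m=|\cU|,\qquad t=\frac{n+\nu d}{Dd}.
\end{align*}
Since $t+u=(n+(\nu+Du)d)/(Dd)$ and $D|u|<k$, the following hold.
\begin{itemize}
\item[(C1)] If $p>Z$ and $u\in\cU$, then $\ell\mid v_p((t+u)/t)$.
\item[(C2)] The numbers $t$ and $t+u$ are nonzero, with numerators and denominators at most $2H$ in absolute value.
\item[(C3)] If $p\mid x_\nu$, then $v_p(t)=\ell v_p(x_\nu)$ and $p\nmid\ell u$ for all $u\in\cU$.
\end{itemize}
We call a configuration \emph{short} if $\cU\cup\{0\}$ has diameter less than $Z$ and $m\geq\pi(Z)(\log k)^{1/4}$. We call it \emph{long} if $m=\lceil Z^3\rceil$ and $\log\lcm\cU\leq2(\log Z)^{1+\gamma}$. In both cases $m\leq Z^4$ and $\log\lcm\cU\leq2Z$.

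\begin{lemma}\label{lem:config}
There is a short configuration at each element of some $\cG'\subseteq\cG$ with $|\cG'|\geq|\cG|/2$. There is also a long configuration at some element of $\cG$.
\end{lemma}
\begin{proof}
The set $\cG_f=\{i\in\cG:f_i=f\}$ lies in one class modulo $f$. The values of $f$ that occur satisfy $\sum1/f\leq\prod_{Z<q\leq k}(1-1/q)^{-1}\ll1/\kappa$. Cut each class into blocks of $\lfloor Z\rfloor$ consecutive members. There are $\ll k/(\kappa Z)$ blocks in all, so half of $\cG$ lies in blocks containing $\gg_R\kappa Z$ elements of the corresponding $\cG_f$. Since $\kappa Z/\pi(Z)\gg\kappa^2\log k\geq(\log k)^{1/2}$, these blocks give short configurations with $D=f$.

Next, some $\cG_f$ has density $\gg_R\kappa$ in a progression of $\lceil k/f\rceil\geq Z^R$ terms. Put $y_0=(\log Z)^{1+\gamma}$ and $s=\lfloor(R-1)\log Z/\log y_0\rfloor$. Let $\mathcal W$ consist of the products of $s$ distinct primes $\leq y_0$. Its elements are at most $Z^{R-1}$, their least common multiple is at most $e^{2y_0}$, and
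\begin{align*}
|\mathcal W|\geq(\pi(y_0)/s)^s=Z^{(R-1)\gamma/(1+\gamma)+o(1)}\geq Z^{4-o(1)}.
\end{align*}
Lemma \ref{lem:differences} applies with $M\ll_R1/\kappa=Z^{o(1)}$. It gives a long configuration with $D=jf$ and $\cU\subseteq\mathcal W$.
\end{proof}

\section{Important lemmas on covers}\label{sec:lemmas}

Fix a short or long configuration. Implied constants in this section are absolute.

An \emph{admissible cover of depth $N$} is a finite morphism $z:X\to\mathbb P^1$ over $F$, where $X$ is a smooth projective geometrically connected curve, together with a point $Q\in X(F)$ above $t$, such that:
\begin{itemize}
\item $z$ is unramified outside $-\cU$, and every point above $0$ is $F$-rational;
\item over $\overline F$, the map $z$ is a composite of $N$ Galois covers whose groups are elementary abelian $\ell$-groups.
\end{itemize}
The cover \emph{splits} over a complex or $p$-adic open disc if the preimage is a disjoint union of copies of the disc. We call these copies \emph{sheets}.

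\begin{lemma}\label{lem:split}
Let $p$ be finite, and suppose the disc $|z-a|_p<\rho$ in $\mathbb C_p$ does not meet $-\cU$. Then an admissible cover of depth $N$ splits over $|z-a|_p<|\ell|_p^{2N}\rho$.
\end{lemma}
\begin{proof}
By induction it suffices to treat a cyclic \'etale cover of degree $\ell$ of the disc. Over a closed subdisc of radius $\rho_1<\rho$ about $a$, it is given by the $\ell$-th root of an invertible power series $g$ with $g(a)=1$. There $|g-1|_p\leq|z-a|_p/\rho_1$, and the binomial series for $g^{1/\ell}$ converges when $|g-1|_p<|\ell|_p^2$. Let $\rho_1\to\rho$.
\end{proof}

Put $\rho_p=\min_{u\in\cU}|u|_p$ for $p\neq\ell,\infty$. Put $\rho_\infty=1/2$ if $|t|<1/4$, and $\rho_\infty=1/8$ otherwise. Let $\rho_\ell\leq1$ be a rational power of $\ell$ such that the cover splits over $|z|_\ell<\rho_\ell$. The cover then splits over $|z|_p<\rho_p$ at every place. Define
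\begin{align*}
B&=\sum_p\log(1/\rho_p)=\log\lcm\cU+\log(1/\rho_\ell)+O(1),\\
w_p&=\max\big(0,\log(\rho_p/|t|_p)\big),\qquad W=\sum_pw_p.
\end{align*}
By (C2) we have $W\leq2h$. By (C3) and Lemma \ref{lem:G},
\begin{align}\label{eq:weights}
w_p=\ell v_p(x_\nu)\log p\quad\text{for }p\mid x_\nu,\qquad\sum_{p\mid x_\nu}w_p\geq\frac h2.
\end{align}
For a place $v\mid p$ of $F$, put $\delta_v=[F_v:\Q_p]/[F:\Q]$. If $w_p>0$, then $Q$ lies $v$-adically on the same sheet as exactly one point $O_v$ above $0$. For each point $O$ above $0$, set
\begin{align*}
\mu(O)=\sum_{p:\,w_p>0}\ \sum_{v\mid p,\ O_v=O}\delta_vw_p,\qquad\text{so that}\quad\sum_O\mu(O)=W.
\end{align*}

\begin{lemma}\label{lem:energy}
For an admissible cover of depth $N$, we have
\begin{align*}
\mathcal V:=\sum_O\Big(\mu(O)-\frac W{\deg z}\Big)^2\ll B(mh+N\log\ell+B).
\end{align*}
\end{lemma}
\begin{proof}
Let $b_O$ be real numbers with sum $-1$, and consider the degree-zero divisor $\sum_Pc_PP=Q+\sum_Ob_OO$. For each place $v$, let $g_v$ be a N\'eron function of this divisor on the Riemann surface or Berkovich curve attached to $X$ at $v$ (see \cite{Gross,Thuillier}). It is harmonic away from the support, and near a point $P$ of the support
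\begin{align*}
g_v=-c_P\log|z-z(P)|_v+g_v^*(P)+o(1).
\end{align*}
Put $E_v=\sum_Pc_Pg_v^*(P)$. The local parameters $z-z(P)$ are defined over $F$. So by N\'eron's theorem \cite[\S\S4--5]{Gross}, the sum $-\sum_v\delta_vE_v$ is the N\'eron--Tate pairing of the divisor with itself. Hence
\begin{align}\label{eq:hodge}
\sum_v\delta_vE_v\leq0.
\end{align}

We bound $E_v$ from below by Dirichlet's principle. Let $\mathcal O$ be a disjoint union of sheets containing the support. Let $g_{\mathcal O}$ be harmonic on $\mathcal O$ with the same singularities as $g_v$, and zero on the boundary of $\mathcal O$ and outside it. Define $E_{\mathcal O}$ from $g_{\mathcal O}$ as above. By Green's formula, $E_v-E_{\mathcal O}$ is a positive multiple of the Dirichlet integral of $g_v-g_{\mathcal O}$. At a finite place this integral is taken over a finite graph, off which the function is locally constant. Thus $E_v\geq E_{\mathcal O}$.

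Let $v\mid p$. Put $\rho_p'=|\ell|_p^{2N}\min(1,|t|_p,\min_u|t+u|_p)$, with the factor $|\ell|_p^{2N}$ replaced by $1/2$ when $p=\infty$. We include in $\mathcal O$ all the sheets over $|z|_p<\rho_p$. The pole at $O$ contributes $b_O^2\log\rho_p$ to $E_{\mathcal O}$.

If $w_p=0$, we also include the sheet through $Q$ over $|z-t|_p<\rho_p'$. It exists by Lemma \ref{lem:split} (or simple connectedness), is disjoint from the others, and contributes $\log\rho_p'$. If $w_p>0$, then $Q$ already lies on the sheet of $O_v$, and contributes $2b_{O_v}w_p+\log\rho_p$. At $p=\infty$ the last term is instead $\log(\rho_\infty-t^2/\rho_\infty)$. In both situations that term is at least $\log\rho_p'$. So in every case
\begin{align*}
E_v\geq\log\rho_p'+2b_{O_v}w_p+\log\rho_p\sum_Ob_O^2,
\end{align*}
where the middle term is read as zero if $w_p=0$.

By (C2), $A:=\sum_p\log(1/\rho_p')\ll mh+N\log\ell$. Now \eqref{eq:hodge} gives $2\sum_Ob_O\mu(O)\leq A+B\sum_Ob_O^2$. Choosing
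\begin{align*}
b_O=\frac1B\Big(\mu(O)-\frac W{\deg z}\Big)-\frac1{\deg z},
\end{align*}
we obtain $\mathcal V/B\leq A+(2W+B)/\deg z$.
\end{proof}

The bound in Lemma \ref{lem:energy} depends on the depth but not on the degree. The next proposition lets us exploit this.

\begin{proposition}\label{prop:tower}
A short configuration has, for every $N\geq1$, an admissible cover of depth $N$ and degree at least $\ell^{(N-1)m^2/100}$.
\end{proposition}

\begin{lemma}\label{lem:height}
We have $\log h\ll Z^2\log\ell$. Moreover, for each $\nu\in\cG'$ there is $P$ with $\log P\ll Z^2\log\ell$ such that $\sum_{p\mid x_\nu,\,p\leq P}w_p\geq h/4$.
\end{lemma}
\begin{proof}[Proof assuming Proposition \ref{prop:tower}]
Take a short configuration at $\nu$, and the least $N$ with $\ell^{(N-1)m^2/100}\geq h$. By Lemma \ref{lem:split} we may take $\rho_\ell=\ell^{-2N}$, and then
\begin{align}\label{eq:B}
N\log\ell\leq B\ll Z+\log\ell+m^{-2}\log h\ll h.
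\end{align}
We have $\sum_{v\mid p}\delta_v^2\geq1/\ell$ and $W^2/\deg z\leq4h$. So \eqref{eq:weights} and Lemma \ref{lem:energy} give
\begin{align*}
\sum_{p\mid x_\nu}w_p\log p\leq\frac1\ell\sum_{p\mid x_\nu}w_p^2\leq\sum_O\mu(O)^2\ll mBh.
\end{align*}
If $\log P$ is a large constant multiple of $mB$, the primes $p\mid x_\nu$ with $p\leq P$ therefore have total weight at least $h/4$. Cauchy's inequality now gives $h^2\ll P\ell mBh$. Thus $\log h\ll mB\ll Z^2\log\ell+m^{-1}\log h$, by \eqref{eq:B} and $m\leq Z$. Since $m$ is large, both assertions follow.
\end{proof}

We turn to cyclic covers. Fix an integer $j_0\geq2$. Let $V$ be the space of $e\in\F_\ell^{\cU}$ such that
\begin{align}\label{eq:V}
\sum_ue_uu^{-j}\equiv0\pmod\ell\quad(0\leq j<j_0),\qquad\prod_u(1+t/u)^{e_u}\in(\Q^\times)^\ell.
\end{align}
Given $\sum_ue_u\equiv0$, the last requirement amounts to at most $\pi(Z)$ linear conditions, by (C1) and because the $u$ are $Z$-smooth and $\ell$ is odd. Hence $\dim V\geq m/2$.

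\begin{lemma}\label{lem:cyclic}
Define $B$ and $w_p$ using $\rho_\ell=\ell^{-2/j_0}$. There are characters $\sigma_p:V\to\mathbb C^\times$, trivial unless $p$ is a prime with $p\equiv1\pmod\ell$, such that
\begin{align*}
\Psi(e):=\sum_{p:\,\sigma_p(e)=1}w_p-\frac W\ell=\sum_p\sum_{a=1}^{\ell-1}\frac{w_p}\ell\sigma_p(e)^a
\end{align*}
satisfies $\Psi(e)^2\ll mBh$ for all $e\neq0$. In particular,
\begin{align}\label{eq:kernel}
\sum_{p:\,\sigma_p(e)=1}w_p=o(h)\qquad(e\neq0).
\end{align}
\end{lemma}
\begin{proof}
Lift $e$ to an integer vector. Let $Y_e\in\Q$ be the $\ell$-th root of the product in \eqref{eq:V}, and consider
\begin{align*}
\varphi_e(z)=\prod_u(1+z/u)^{e_u/\ell}=\exp\Big(\sum_{j\geq1}\frac{(-1)^{j-1}z^j}{j\ell}\sum_ue_uu^{-j}\Big)\in\Q[[z]].
\end{align*}
This series converges for $|z|_p<\rho_p$. For $p\neq\ell$ that is clear from the product. For $p=\ell$, condition \eqref{eq:V} shows that each term in the exponential has valuation at least $2/j_0>1/(\ell-1)$.

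If $w_p>0$, put $\sigma_p(e)=Y_e/\varphi_e(t)$. This is an $\ell$-th root of unity in $\Q_p$, so it equals one unless $p\equiv1\pmod\ell$. It is multiplicative in $e$ and independent of the lift. We embed these roots of unity in $\mathbb C^\times$. If $w_p=0$, take $\sigma_p$ trivial.

For $e\neq0$, the curve $Y^\ell=\prod_u(1+z/u)^{e_u}$ with $Q=(t,Y_e)$ is an admissible cover of depth one. Its sheet through $O=(0,1)$ is the graph of $\varphi_e$, so $\mu(O)-W/\ell=\Psi(e)$. Lemma \ref{lem:energy} gives $\Psi(e)^2\ll mBh$. Finally, $mB\ll Z^4(Z+\log\ell)=o(h)$ by \eqref{eq:Z}, and \eqref{eq:kernel} follows.
\end{proof}

\section{Proofs of Propositions \ref{prop:large} and \ref{prop:middle}}\label{sec:large}

\begin{proof}[Proof of Proposition \ref{prop:large} assuming Proposition \ref{prop:tower}]
Apply Lemma \ref{lem:cyclic} to a long configuration at $\nu$, and put $T=\ell^{-1}\sum_pw_p^2$.

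By \eqref{eq:kernel}, the primes $p\leq\ell$ have total weight $o(h)$. By Chebyshev's estimate, the primes $p\mid x_\nu$ with $p^{v_p(x_\nu)}\leq h/(10\ell)$ have total weight at most $h/5$. So \eqref{eq:weights} leaves weight at least $h/4$ on primes with
\begin{align*}
\exp(w_p/\ell)=p^{v_p(x_\nu)}\geq\max\big(\ell,h/(10\ell)\big)\geq(h/10)^{1/2}.
\end{align*}
It follows that $T\gg h\log h$.

Put $r=\lfloor m\log\ell/(4\log(2h))\rfloor$. Since $m\geq Z^3$, Lemma \ref{lem:height} gives $r\geq1$, and hence $r\gg m\log\ell/\log h$. Also $r\leq m\leq\ell/2$. Expand $|\Psi(e)|^{2r}$ as a sum over two $r$-tuples of pairs $(p,a)$, and average over $e\in V$. By orthogonality every term is nonnegative. We keep those in which the first tuple has distinct entries $a$ and the second is a permutation of the first. This gives
\begin{align*}
\frac1{|V|}\sum_{e\in V}|\Psi(e)|^{2r}\geq r!\,(\ell/2)^r\Big(\sum_p\frac{w_p^2}{\ell^2}\Big)^r=r!\,(T/2)^r.
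\end{align*}
The term $e=0$ contributes at most $(2h)^{2r}\ell^{-m/2}\leq1$. Hence some $e\neq0$ has $\Psi(e)^2\gg rT\gg mh\log\ell$. Comparing with Lemma \ref{lem:cyclic}, we find
\begin{align*}
\log\ell\ll B\leq2(\log Z)^{1+\gamma}+\frac2{j_0}\log\ell+O(1).
\end{align*}
The implied constants do not depend on $j_0$. Taking $j_0$ large gives $\log\ell\ll(C_1\eps\log k)^{1+\gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:middle} assuming Proposition \ref{prop:tower}]
Take $\gamma=1$, so that $R$, $C_1$ and $\theta$ are absolute. Fix $\eps=c_2\leq\eps_0$ so small that $\kappa\leq\theta/72$. The $Z^{1/2}$-smooth integers have positive density in $[1,k/M]$ for any fixed $M$. So Lemma \ref{lem:differences}, applied to $\cG'$, gives $\nu\in\cG'$ and $\mathcal A\subseteq\cG'$ with $|\mathcal A|\gg k$ such that $i-\nu$ is positive and $Z^{1/2}$-smooth for every $i\in\mathcal A$.

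Take a short configuration at $\nu$, and $P$ as in Lemma \ref{lem:height}. At least $m/2$ primes $p\leq P$ with $p\equiv1\pmod\ell$ divide $x_\nu$. Otherwise some nonzero $e\in V$ would have $\sigma_p(e)=1$ for all $p\mid x_\nu$ with $p\leq P$, contradicting \eqref{eq:kernel}.

Let $\mathfrak q$ be a product of $\pi(Z^{1/2})+2$ of these primes. Since $\log\ell\leq(\log k)^2$, we have $\log\mathfrak q\leq Z^3$. Each of the primes is the modulus of a character of order $\ell$. By linear algebra, there is a character $\chi$ modulo $\mathfrak q$ of order $\ell$ with $\chi(d)=1$ and $\chi(q)=1$ for all $q\leq Z^{1/2}$. Now $a_ix_i^\ell\equiv(i-\nu)d\pmod{\mathfrak q}$, and $\chi$ is even. Therefore
\begin{align}\label{eq:chi}
\chi(|a_i|)=1\qquad(i\in\mathcal A).
\end{align}

Theorem \ref{thm:QRH} and the explicit formula give $\sum_{q\leq x}\chi^j(q)\log q\ll x^{7/8}(\log\mathfrak qx)^2$ for $1\leq j<\ell$. So for $k^\theta\leq x\leq k^2$, the number of primes $q\leq x$ at which $\chi$ takes a prescribed nonzero value is
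\begin{align*}
\ll x/\ell+x^{7/8}Z^6\ll xZ^{-3}.
\end{align*}
Each $|a_i|$ in \eqref{eq:chi} has the form $gq\leq kZ$ with $q>k^\theta$. The number of possible values is thus $\ll\sum_{g\leq k^{1-\theta}Z}(kZ/g)Z^{-3}\ll kZ^{-2}\log k$. Each value is at least $k/Z$, so it occurs for at most $Z+1$ indices. Hence $|\mathcal A|\ll kZ^{-1}\log k$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{prop:tower}}\label{sec:tower}

Fix a short configuration. Let $\Sigma$ consist of $\ell$ and the primes $\leq Z$, and put
\begin{align*}
s=|\Sigma|,\qquad r=m-1,\qquad\tau=9/r.
\end{align*}
Then $s\tau=o(1)$. Let $\Gamma$ and $\Gamma_F$ be the absolute Galois groups of $\Q$ and $F$. Let $\Delta=\Gamma/\Gamma_F$, with cyclotomic character $\omega$, and let $\Gamma_\Sigma$ be the largest quotient of $\Gamma$ unramified at all primes outside $\Sigma$.

Let $\Pi$ be the pro-$\ell$ fundamental group of $\mathbb P^1_{\overline\Q}\setminus(-\cU)$, based at $0$. It is free of rank $r$, on all but one of the inertia generators $\gamma_u$. The rational base point gives an action of $\Gamma$ on $\Pi$, with $\Pi^{\mathrm{ab}}\cong\Z_\ell(1)^r$. The elements of $\cU\cup\{0\}$ are distinct modulo every $p\notin\Sigma$, so this action factors through $\Gamma_\Sigma$ by Grothendieck's specialization theorem \cite[XIII]{SGA}.

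Let $\mathfrak I$ be the augmentation ideal of $\Lambda=\F_\ell[[\Pi]]$, and let $D_j=\{g\in\Pi:g-1\in\mathfrak I^j\}$. Then $D_2=\Phi(\Pi)$, and $D_j$ contains the $j$-th term $\Pi_j$ of the lower central series. The group $\Gamma$ acts on $\mathfrak I^j/\mathfrak I^{j+1}$ and on $D_j/D_{j+1}$ by $\omega^j$. An element of $D_j\setminus D_{j+1}$ has \emph{weight} $\tau^j$, and the weight of a set is the sum of the weights of its elements.

\subsection{Splitting the fibre above zero}

Let $G$ be the largest quotient of $\Pi$ on which $\Gamma_F$ acts trivially and in which $\gamma_u^\ell=1$ for all $u$. The group $\Delta$ acts on $G$. The way we bound the Galois image in the next proof is taken from Hain and Matsumoto \cite{HM}.

\begin{lemma}\label{lem:relations}
The kernel of $\Pi\to G$ is the closed normal subgroup generated by a subset of $D_2$ of weight at most $1$.
\end{lemma}
\begin{proof}
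Let $\mathcal N_0$ be the image of $\Gamma$ in $\mathrm{Aut}\,\Pi$, and let $\mathcal N_j$ be its subgroup acting trivially on $\Pi/\Pi_{j+1}$. Then $\mathcal N_0/\mathcal N_1=\Z_\ell^\times$. For $j\geq1$, the group $\mathcal N_j/\mathcal N_{j+1}$ embeds equivariantly in $\mathrm{Hom}(\Pi^{\mathrm{ab}},\Pi_{j+1}/\Pi_{j+2})$. It is therefore isomorphic to $\Z_\ell(j)^{n_j}$ for some $n_j$.

We claim that $n_j\leq(2s)^j$. Let $\mathfrak n$ be the Lie algebra of the nilpotent $\ell$-adic Lie group $\mathcal N_1/\mathcal N_{j+1}$. It is graded by the generalized eigenspaces of a lift of $1+\ell\in\Z_\ell^\times$, and its part of degree $i\leq j$ has dimension $n_i$. The degree $i$ part of $\mathfrak n/[\mathfrak n,\mathfrak n]$ is a sum of copies of $\Q_\ell(i)$. Since $H^*(\Z_\ell^\times,\Q_\ell(i))=0$, inflation and restriction bound the number of copies by $\dim H^1(\Gamma_\Sigma,\Q_\ell(i))$. This dimension is $s$ for $i=1$, by Kummer theory, and at most $1$ for $i\geq2$, by Soul\'e's theorem \cite{Soule}. So $\mathfrak n$ has at most $s$ generators in each degree. Counting words gives $n_j\leq s(s+1)^{j-1}$, which proves the claim.

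The image of $\Gamma_F$ is topologically generated by one lift of $1+\ell$ and by $n_j$ elements of each $\mathcal N_j$, $j\geq1$. As relations for $G$ we may take the $\gamma_u^\ell$ and the elements $\sigma(\gamma_u)\gamma_u^{-1}$, with $\sigma$ among these generators. All of them lie in $D_2$, and those with $\sigma\in\mathcal N_j$ lie in $D_{j+1}$. Their total weight is at most $2m\tau^2+m\tau\sum_{j\geq1}(2s\tau)^j=o(1)$.
\end{proof}

\subsection{The Galois image at $t$}

The rational point $t$ gives a homomorphism $\phi:\Gamma\to G\rtimes\Delta$ lifting $\Gamma\to\Delta$. It is defined up to conjugation by $G$. Put $K=\phi(\Gamma_F)\subseteq G$. By the Schur--Zassenhaus theorem, we may conjugate so that $\phi(\Gamma)=K\rtimes\Delta$.

The homomorphism $\phi$ factors through $\Gamma_\Sigma$. Indeed, let $p\notin\Sigma$. By Abhyankar's lemma (see \cite{Beckmann}), inertia at $p$ has trivial image unless $v_p(t+u)>0$ for some $u$. In that case its image lies in a conjugate of the group generated by $\gamma_u^{v_p(t+u)}$. But then $v_p(t)=0$, so $\ell\mid v_p(t+u)$ by (C1), and this group is trivial in $G$.

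We have no adequate bound for the number of generators of $K$, because of the class group of $F$. We can, however, control the generators fixed by complex conjugation, and this will suffice. A superscript $+$ denotes the fixed part.

\begin{lemma}\label{lem:K}
The image of $K$ in $G/\Phi(G)$ has dimension at most $s$. The space $(K/\Phi(K))^+$ is spanned by elements of $K$ that lift to a subset of $\Pi$ of weight at most $1$.
\end{lemma}
\begin{proof}
For $1\leq j\leq\ell-1$, the multiplicity of $\omega^j$ in $K/\Phi(K)$ is at most $s_j=\dim H^1(\Gamma_\Sigma,\F_\ell(j))$. Kummer theory gives $s_1=s$, which proves the first assertion. The Kronecker--Weber theorem gives $s_{\ell-1}\leq s$.

Let $j\leq\ell-3$ be even, and let $\varrho$ be the rank of the $\omega^{1-j}$-component of the $\ell$-class group of $F$. The units of $F$ have no such component. So Kummer theory over $F$ gives $s_j\leq s+\varrho$. The $\omega^{1-j}$-component of the unramified Iwasawa module has exactly $\varrho$ generators and no nonzero finite submodule \cite[Chapter 13]{Washington}. Its characteristic series is thus the determinant of a $\varrho\times\varrho$ matrix with entries in the maximal ideal. By the theorem of Mazur and Wiles \cite{MW}, this series gives the $\ell$-adic $L$-function of $\omega^j$, up to a unit. Hence $\ell^\varrho$ divides
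\begin{align*}
L_\ell(1-j,\omega^j)=-(1-\ell^{j-1})B_j/j.
\end{align*}
The Bernoulli number $B_j$ is nonzero, $2(2^j-1)B_j$ is an integer, and $|B_j|\leq4\,j!/(2\pi)^j$. So its numerator is at most $j!<\ell^j$ in absolute value. We conclude that $s_j\leq s+j$ for all even $j\leq\ell-1$.

The only characters of $\Delta$ occurring in $K$ modulo its intersection with the image of $D_j$ are $\omega,\ldots,\omega^{j-1}$. So the $\omega^j$-component of $K/\Phi(K)$ has a basis that lifts to $D_j$. The total weight for even $j$ is at most $\sum_{j\geq2}(s+j)\tau^j=o(1)$.
\end{proof}

\subsection{A Golod--Shafarevich inequality in even degrees}

\begin{lemma}\label{lem:GS}
Let $U$ be an open $\Delta$-stable subgroup of $G$ with $K\subseteq U\subseteq K\Phi(G)$. Then $\dim_{\F_\ell}U/K\Phi(U)\geq r^2/81$.
\end{lemma}
\begin{proof}
Let $\widetilde U$ be the preimage of $U$ in $\Pi$, and let $\mathfrak a$ be the closed right ideal of $\Lambda$ generated by the $g-1$ with $g\in\widetilde U$. Consider the finite-dimensional spaces
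\begin{align*}
M=\Lambda/\mathfrak a,\qquad E=\mathfrak a/\mathfrak a\mathfrak I\subseteq\mathfrak I/\mathfrak a\mathfrak I.
\end{align*}
The map $g\mapsto g-1$ identifies $\widetilde U/\Phi(\widetilde U)$ with $E$. Filter $M$ and $\mathfrak I/\mathfrak a\mathfrak I$ by the images of the $\mathfrak I^j$, and give $E$ the induced filtration. For a filtered space $L$, write $P_L(x)=\sum_j\dim(\mathrm{gr}_jL)\,x^j$. The left module $\mathfrak I$ is free on $r$ of the elements $\gamma_u-1$. So $\mathfrak I/\mathfrak a\mathfrak I\cong M^r$ with degrees shifted by one. Its quotient by $E$ is $\mathfrak I/\mathfrak a$, and therefore
\begin{align}\label{eq:hilbert}
P_E(x)=rxP_M(x)-P_M(x)+1.
\end{align}

Jennings' theorem, in Alperin's form for permutation modules \cite{Alperin}, states that
\begin{align*}
P_M(x)=\prod_{j\geq1}\big(1+x^j+\cdots+x^{j(\ell-1)}\big)^{m_j},\qquad\ell^{m_j}=[D_j:(D_j\cap\widetilde U)D_{j+1}].
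\end{align*}
Lemmas \ref{lem:relations} and \ref{lem:K} give $m_1\geq r-s\geq r/2$. Hence $|P_M(-\tau)|\leq(1+\tau)^{-r/2}P_M(\tau)\leq P_M(\tau)/3$. The terms of odd degree thus make up at least a third of $P_M(\tau)$. Complex conjugation acts on $\mathrm{gr}_jE$ by $(-1)^j$, so $P_{E^+}$ is the even part of $P_E$. Since $r\tau=9$, identity \eqref{eq:hilbert} gives
\begin{align}\label{eq:plus}
P_{E^+}(\tau)\geq2P_M(\tau)+1.
\end{align}

The space $U/K\Phi(U)$ is obtained from $E$ by killing all conjugates of the relations of $G$, and then the image of $K$. Let $g_0\in D_j$ be a relation. For $g\in\Pi$ we have $gg_0g^{-1}-1\equiv g(g_0-1)\pmod{\mathfrak a\mathfrak I}$. So the conjugates of $g_0$ span the image of the map $M\to E$ given by right multiplication by $g_0-1$. This map raises degrees by at least $j$.

Killing a vector of degree at least $i$ in a filtered space $L$ lowers $P_L(\tau)$ by at most $\tau^i$. Also, the projection $E\to E^+$ respects the filtration. Using a basis of $M$ adapted to its filtration, we see that the conjugates of $g_0$ lower $P_{E^+}(\tau)$ by at most $\tau^jP_M(\tau)$. By Lemma \ref{lem:relations}, all the relations together lower it by at most $P_M(\tau)$. By Lemma \ref{lem:K}, the group $K$ lowers it by at most $1$.

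It follows from \eqref{eq:plus} that $L=(U/K\Phi(U))^+$ has $P_L(\tau)\geq P_M(\tau)\geq1$. Every degree in $L$ is at least two, so $\dim L\geq\tau^{-2}=r^2/81$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tower}]
Put $U_0=G$ and $U_{j+1}=K\Phi(U_j)$. These subgroups are open and $\Delta$-stable, and $U_{j+1}$ is normal in $U_j$ with elementary abelian quotient. Lemma \ref{lem:GS} applies to $U_j$ for every $j\geq1$. Hence $[G:U_N]\geq\ell^{(N-1)m^2/100}$.

The group $\Pi\rtimes\Gamma_F$ acts on $G/U_N$ through its projection to $G$. This action defines a geometrically connected cover of $\mathbb P^1$ over $F$, unramified outside $-\cU$. It is a composite of $N$ elementary abelian covers. The group $\Gamma_F$ acts trivially on the fibre above $0$. On the fibre above $t$ it acts through $K\subseteq U_N$, so it fixes the identity coset. That coset is the required point $Q$.
\end{proof}

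\begin{thebibliography}{99}

\bibitem{Alperin} J. L. Alperin, Loewy structure of permutation modules for $p$-groups, \emph{Quart. J. Math. Oxford} 39 (1988), 129--133.

\bibitem{Beckmann} S. Beckmann, On extensions of number fields obtained by specializing branched coverings, \emph{J. Reine Angew. Math.} 419 (1991), 27--53.

\bibitem{BS} M. A. Bennett and S. Siksek, A conjecture of Erd\H{o}s, supersingular primes and short character sums, \emph{Ann. of Math.} 191 (2020), 355--392.

\bibitem{Bombieri} E. Bombieri, On Weil's ``th\'eor\`eme de d\'ecomposition'', \emph{Amer. J. Math.} 105 (1983), 295--308.

\bibitem{Bost} J.-B. Bost, Potential theory and Lefschetz theorems for arithmetic surfaces, \emph{Ann. Sci. \'Ecole Norm. Sup.} 32 (1999), 241--312.

\bibitem{DM} H. Darmon and L. Merel, Winding quotients and some variants of Fermat's Last Theorem, \emph{J. Reine Angew. Math.} 490 (1997), 81--100.

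\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, The product of consecutive integers is never a power, \emph{Illinois J. Math.} 19 (1975), 292--301.

\bibitem{FKV} G. Frey, E. Kani, and H. V\"olklein, Curves with infinite $K$-rational geometric fundamental group, in \emph{Aspects of Galois Theory}, Cambridge Univ. Press, 1999.

\bibitem{GS} E. S. Golod and I. R. Shafarevich, On the class field tower, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 261--272.

\bibitem{Gross} B. H. Gross, Local heights on curves, in \emph{Arithmetic Geometry}, Springer, 1986, 327--339.

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{HM} R. Hain and M. Matsumoto, Weighted completion of Galois groups and Galois actions on the fundamental group of $\mathbb P^1-\{0,1,\infty\}$, \emph{Compositio Math.} 139 (2003), 119--167.

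\bibitem{KP} T. Keller and C. Pagano, Golod--Shafarevich for arithmetic surfaces, arXiv:2610.06461.

\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for 3-progressions, \emph{Proc. 64th IEEE FOCS} (2023), 933--973.

\bibitem{MW} B. Mazur and A. Wiles, Class fields of abelian extensions of $\Q$, \emph{Invent. Math.} 76 (1984), 179--330.

\bibitem{Mumford} D. Mumford, A remark on Mordell's conjecture, \emph{Amer. J. Math.} 87 (1965), 1007--1016.

\bibitem{NS} Yu. V. Nesterenko and T. N. Shorey, Perfect powers in products of integers from a block of consecutive integers (II), \emph{Acta Arith.} 76 (1996), 191--198.

\bibitem{QRH} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem{PS} B. Poonen and E. F. Schaefer, Explicit descent for Jacobians of cyclic covers of the projective line, \emph{J. Reine Angew. Math.} 488 (1997), 141--188.

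\bibitem{Pratt} K. Pratt, Perfect powers with small exponents from products of terms in progression, arXiv:2611.33008.

\bibitem{Shorey} T. N. Shorey, Perfect powers in products of integers from a block of consecutive integers, \emph{Acta Arith.} 49 (1987), 71--79.

\bibitem{Sid} V. M. Sidel'nikov, On mutual correlation of sequences, \emph{Soviet Math. Dokl.} 12 (1971), 197--201.

\bibitem{Soule} C. Soul\'e, On higher $p$-adic regulators, in \emph{Algebraic $K$-theory, Evanston 1980}, Lecture Notes in Math. 854, Springer, 1981, 372--401.

\bibitem{Thuillier} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne}, thesis, Universit\'e de Rennes 1, 2005.

\bibitem{Washington} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem{Xu} S. Xu, A conjecture of Erd\H{o}s on products of terms in arithmetic progression, arXiv:2612.26206.

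\bibitem{YYZ} J. Yu, X. Yuan, and S. Zhou, Quantitativity on the number of rational points in the Mordell conjecture, arXiv:2602.01820.

\end{thebibliography}

\end{document}
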